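\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\J{\mathcal{J}}
\def\OO{\mathcal{O}}
\def\W{\mathcal{W}}
\def\N{\mathcal{N}}
\def\id{\mathrm{id}}
\def\BO{\mathrm{BO}}
\def\MO{\mathrm{MO}}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Singular cobordism categories]{Singular cobordism categories\\ and a periodic immersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sadykov proved that the classifying space of the cobordism category of manifolds with singularities in an open stable set $\J$ is weakly equivalent to an infinite loop space $\Omega^{\infty-1}\mathbf B_{\J}$. This generalizes a theorem of Galatius, Madsen, Tillmann and Weiss. We give a short elementary proof, which quotes no h-principle and involves no delooping. Formal data are turned into singular manifolds by substituting one explicit periodic immersion.
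\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The theorem of Galatius, Madsen, Tillmann and Weiss \cite{GMTW} describes the classifying space of the category of smooth $d$-dimensional cobordisms in terms of a Thom spectrum. Sadykov \cite{Sa} found a description of the same kind for cobordisms with singularities. The purpose of this paper is to give a short proof of his theorem.

Following Kazarian \cite{Kaz}, Sadykov presents a singular manifold by its equation. This is a map into a Thom space $\MO_n$, and the manifold is the preimage of the zero section. Along the zero section the map may have singularities from a prescribed set $\J$. Such maps are the morphisms of the \emph{singular cobordism category} $\mathcal C_{\J}$, whose objects are smooth closed $(d-1)$-manifolds. The jets of the permitted singularities determine a Thom spectrum $\mathbf B_{\J}$ (see section~\ref{s:def}).

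\begin{theorem}[Sadykov, {\cite[Theorem 1.1]{Sa}}]\label{th:main}
For every open stable set $\J$ of singularity types of dimension $d\ge0$, the classifying space $B\mathcal C_{\J}$ is weakly homotopy equivalent to $\Omega^{\infty-1}\mathbf B_{\J}$.
\end{theorem}

The difficulty is that a point of $\Omega^{\infty-1}\mathbf B_{\J}$ only provides local equations $F(y,\cdot)$, defined on a small ball in $\R\times\R^m$ and depending on a point $y\in\R^m$. They need not fit together, yet we have to produce a single equation near $\{0\}\times\R^m$. To do this we use an immersion $\varphi\colon\R\times\R^m\to\R\times\R^m$ which is \emph{periodic} in the last $m$ variables. Up to a small correction of $\varphi$, the equation is
\begin{equation}\label{eq:idea}
   Q(t,y)=F\bigl(y,\ \delta\,\varphi(t/\varepsilon,\,y/\varepsilon)\bigr),\qquad |t|<\varepsilon\ll\delta .
\end{equation}
By periodicity, the second argument stays in the small ball. At the scale $\varepsilon$ the first argument is almost constant, so $Q$ is locally close to one of the given equations written in other coordinates. Since $\J$ is open, $Q$ has only permitted singularities. An explicit regular homotopy from $\varphi$ to the identity shows that this construction is inverse to taking jets.

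\begin{remark}[Earlier proofs]
The proof in \cite{Sa} rests on Gromov's h-principle for open manifolds \cite{Gr}, on arguments from \cite{Sa2}, and on the sheaves and cocycle sheaves of \cite{MW} and \cite{GMTW}. For $\J=\emptyset$ several proofs are known. The original one uses the Phillips submersion theorem. Galatius \cite{Ga} and Randal-Williams \cite{RW} use Gromov's theorem on microflexible sheaves. The most elementary proof that we know is due to Galatius and Randal-Williams \cite{GRW}; see also Hatcher \cite{Ha}. It deloops one coordinate at a time: at each step one introduces a monoid, proves that it is grouplike, and identifies its classifying space. Ayala \cite{Ay}, Dotto \cite{Do} and Kupers \cite{Ku} apply such methods to more general sheaves.

Here the h-principle, or the sequence of deloopings, is replaced by formula~(\ref{eq:idea}), which treats all coordinates and all parameters at once. Besides textbook topology, we only use the fact that a levelwise weak equivalence of semi-simplicial spaces induces a weak equivalence of realizations \cite[Theorem 2.2]{ERW}.
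\end{remark}

\begin{remark}[Sources of the ideas]
Theorem~\ref{th:jet} below is an instance of Gromov's h-principle, and bending a hypersurface to gain room is also the idea of the proofs in \cite{Gr} and \cite{EM}. In the plane, $\varphi$ is a thickened figure eight, as in Thurston's corrugations \cite{Le}. Its parametrization by means of a Bessel function is familiar from convex integration \cite{BJLT}, \cite{Th}. Pulling a structure back along an immersed torus is Kirby's trick \cite{Ki}; for other explicit immersions see Ferry \cite{Fe}. We do not know an earlier source for the proof by formula~(\ref{eq:idea}).

The resolution by walls in section~\ref{s:cat} is taken from \cite{GMTW}, \cite{Ga}, \cite{GRW} and \cite{RW}. We arrange it so that only the nonparametric form of Thom's argument \cite{Thom} is needed.
\end{remark}

\section{Outline}

Section~\ref{s:def} contains the definitions. In particular it introduces a space $\Psi$ of singular manifolds which may be noncompact in one direction, and it says how we read the topology of \cite{Sa}. The periodic immersion is constructed in section~\ref{s:imm}. Theorem~\ref{th:main} follows from the weak equivalences
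\begin{equation}\label{eq:chain}
 B\mathcal C_{\J}\longleftarrow\|\W_\bullet\|\longrightarrow\Psi
 \xrightarrow{\ j\ }\Phi\xleftarrow{\ \iota\ }\Omega^{\infty-1}\mathbf B_{\J},
\end{equation}
where $\Phi$ is a space of formal data and $\W_\bullet$ consists of elements of $\Psi$ with marked cylindrical levels. The maps $\iota$ and $j$ are treated in section~\ref{s:psi}, and the other two in section~\ref{s:cat}. We do not discuss the decomposition of $\Omega B\mathcal C_{\J}$, which is a separate result of \cite{Sa}.

\section{Spaces of singular manifolds}\label{s:def}

\subsection{Singularities}

Fix $d\ge0$. A \emph{singularity type} is a class of smooth germs $(\R^{n+d},0)\to(\R^n,0)$ under changes of coordinates in the source and the target. A \emph{$\J$-germ} is a germ which is a submersion or has its type in $\J$.

A germ $H$ is an \emph{unfolding} of $g$ if $g$ is the pullback of $H$ along an immersion germ transverse to $H$. The set $\J$ is \emph{stable} if every germ that has a common unfolding with a $\J$-germ is a $\J$-germ. In particular, if $g$ is a $\J$-germ then so is $g\times\id_{\R}$. We understand \emph{openness} in the form in which it is used in \cite[\S\S3.5, 7]{Sa}: for each $n$, the $\J$-germs are the germs whose $\infty$-jets lie in a certain open subset of the jet space. The space of $\infty$-jets carries the inverse limit topology. From now on $\J$ is open and stable.

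Let $n\ge1$ and $m=n+d-1$. Let $G$ be the Grassmannian of $n$-planes in $\R^L$, and put
\[
  E=\{(b,v)\mid b\in G,\ v\in b\},\qquad T=E\cup\{*\},
\]
so that $T$ is the Thom space. The number $L$ is finite, and we increase it whenever necessary; every compact subset of $\MO_n$ lies in some $T$. We identify $G$ with the zero section and write $P_b$ for the orthogonal projection onto $b$. The \emph{zero set} of a map $q$ into $T$ is $Z(q)=q^{-1}(G)$, and \emph{transverse} means transverse to $G$.

\begin{definition}
Let $q$ be a continuous map from an $(n+d)$-manifold to $T$ which is smooth near $Z(q)$, where we write $q=(b,v)$. It is \emph{admissible at $z$} if $z\notin Z(q)$, or if the germ of $P_{b(z)}\circ v$ at $z$ is a $\J$-germ. It is \emph{admissible} if this holds at every point.
\end{definition}

Admissibility of a smooth germ is an open condition on its $\infty$-jet. It is preserved by precomposition with local diffeomorphisms, and it holds for transverse germs.

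\begin{remark}
Another projection onto the fiber changes $g=P_{b(z)}\circ v$ into $Ag$, where $A$ is a germ with values in invertible matrices. This gives the same definition. Indeed, $(w,u)\mapsto(A(w)(g(w)-u),u)$ is an unfolding of both $Ag$ and $g$, as one sees by pulling it back to the two factors of the target.
\end{remark}

\subsection{The infinite loop space}

Let $S_n$ be the space of pairs $(b,g)$, where $b\in\BO_n$ and $g$ is the $\infty$-jet of a $\J$-germ $(\R^{n+d},0)\to(b,0)$. Let $T\theta^*E_n$ be the Thom space of the vector bundle over $S_n$ formed by the triples $(b,g,v)$ with $v\in b$. This is the $(n+d)$-th term of the spectrum $\mathbf B_{\J}$, whose structure maps are induced by $g\mapsto g\times\id_\R$. Thus
\[
   \Omega^{\infty-1}\mathbf B_{\J}=\colim_n\ \Omega^{m}T\theta^*E_n .
\]

\subsection{Families}

\begin{definition}\label{d:family}
Let $K$ be a compact Hausdorff space and $V$ a manifold. A \emph{family} of maps $q_x\colon V\to T$ over $K$ is a continuous map $q\colon K\times V\to T$ such that, on a neighborhood of $Z(q)$, the derivatives of all orders along $V$ exist and are jointly continuous. If $V$ has a factor $S^m=\R^m\cup\{\infty\}$, we require that $q=*$ wherever the coordinate in this factor is $\infty$.
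\end{definition}

We shall repeatedly use the following immediate consequence of the definitions.
\begin{itemize}
\item[($*$)] For a family $q$, the set of $(x,z)$ such that $q_x$ is admissible at $z$ is open in $K\times V$. The same holds with ``transverse'' in place of ``admissible''.
\end{itemize}

Let $\Psi_n$ be the space of admissible maps $\R\times S^m\to T$, with $L$ arbitrary. Suspension gives inclusions $\Psi_n\to\Psi_{n+1}$, because $\J$ is stable. Their union $\Psi$ plays the role of the space $\Omega_{\J}^{\infty-1}\mathbf{MO}$ of \cite{Sa}.

\begin{convention}\label{c:spaces}
A weak homotopy type depends only on singular simplices. We therefore specify our spaces of maps by their families, and regard each of them as the simplicial set of families over the standard simplices. Families can be pulled back and glued along closed subsets, so these are Kan complexes. We do not distinguish a topological space from its singular complex.

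For a map $X\to X'$, a \emph{relative family} is a family in $X'$ over a disc $D^k$, $k\ge0$, with a lift to $X$ over $\partial D^k$. The map is a weak equivalence if every relative family is homotopic, through relative families, to one whose lift extends over $D^k$.
\end{convention}

To interpolate between nearby maps, we embed $T$ in a Euclidean space by $(b,v)\mapsto(P_b,v)/(1+|v|^2)$ and $*\mapsto0$. On $E$ this is a smooth embedding. A finite CW complex is an absolute neighborhood retract, so there is a retraction $\Pi$ of a neighborhood of $T$ onto $T$ which agrees near $G$ with the normal projection onto $E$. In particular $\Pi$ is smooth near $G$.

\subsection{The category $\mathcal C_{\J}$}

An object of $\mathcal C_{\J}$ is a pair $(a,o)\in\R\times\OO$. In \cite[\S8]{Sa} a point $o\in\OO$ is an embedded closed $(d-1)$-manifold with a radius of a tubular neighborhood. It determines a Pontrjagin--Thom map $p(o)\colon S^m\to T$, considered up to suspension. The normalization of $p(o)$ does not matter, since our proof applies to any topological space $\OO$ and any assignment $p$ with the following properties.
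\begin{itemize}
\item[(O1)] For a continuous map $x\mapsto o_x$ from a compact Hausdorff space to $\OO$, the maps $p(o_x)$ form a family of transverse maps, for some $n$ and $L$.
\item[(O2)] Every closed $(d-1)$-dimensional submanifold of every $\R^m$ is the zero set of some $p(o)$.
\end{itemize}

We call $(a,o)$ a \emph{wall} of $q\in\Psi$, at \emph{level} $a$, if $q(t,\cdot)=p(o)$ for all $t$ near $a$. A non-identity morphism from $(a_0,o_0)$ to $(a_1,o_1)$, where $a_0<a_1$, is an element $q\in\Psi$ which has these two walls and is independent of $t$ for $t\le a_0$ and for $t\ge a_1$. Morphisms are composed by gluing along the common wall. A family of morphisms is a family in $\Psi$ together with continuously varying source and target. As in \cite{GMTW}, the identities form separate components.

\begin{remark}
The topology of \cite[\S6.3]{Sa} is designed to control jets near the zero section and values elsewhere. Definition~\ref{d:family} is the precise meaning that we give to this. At the two ends of $\R$ one can use either the weak or the strong Whitney topology. The strong topology forces the manifolds $o_0$ and $o_1$ to be constant over a simplex, so it amounts to making $\OO$ discrete. Properties (O1) and (O2) hold in both cases.
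\end{remark}

\section{A periodic immersion}\label{s:imm}

We write points of $\R\times\R^m$ as $z=(t,y)$ and identify $\R^m$ with $\{0\}\times\R^m$. For $w\in\R\times\R^m$ we denote by $w'$ its component in $\R^m$.

\begin{lemma}\label{l:imm}
There are a smooth family of local diffeomorphisms
\[
  \varphi_s\colon\R\times\R^m\longrightarrow\R\times\R^m,\qquad 0\le s\le s_0,
\]
with $\varphi_0=\id$, and a smooth function $\alpha$ decreasing strictly from $\alpha(0)=1$ to $\alpha(s_0)=0$, such that
\[
   \psi_s(t,y)=\varphi_s(t,y)-\alpha(s)\,y
\]
is $2\pi$-periodic in each coordinate of $y$. In particular $\varphi_{s_0}=\psi_{s_0}$ is a periodic local diffeomorphism.
\end{lemma}

\begin{proof}
The entire function
\[
   c_s(\zeta)=\int_0^\zeta e^{is\sin\omega}\,d\omega
\]
has nowhere vanishing derivative, so it is a local diffeomorphism of $\C$. We have $c_0=\id$. The derivative is $2\pi$-periodic, whence
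\[
  c_s(\zeta+2\pi)=c_s(\zeta)+2\pi\alpha(s),\qquad
  \alpha(s)=\frac1{2\pi}\int_0^{2\pi}\cos(s\sin\omega)\,d\omega .
\]
This $\alpha$ is the Bessel function $J_0$. Differentiation under the integral shows that $\alpha'<0$ on $(0,\pi]$. The inequality $\cos x\le1-x^2/2+x^4/24$ gives $\alpha(s)\le(1-s^2/8)^2$. Hence $\alpha$ has a first positive zero $s_0\le\sqrt8<\pi$.

Let $\varphi_s^{(l)}$ apply $c_s$ to $y_l+it$ and leave the other coordinates alone. Put $\varphi_s=\varphi^{(1)}_s\circ\dots\circ\varphi^{(m)}_s$. The $l$-th factor turns a translation by $2\pi$ along the $y_l$-axis into a translation by $2\pi\alpha(s)$ along that axis. The other factors commute with all translations along that axis. Therefore $\psi_s$ is periodic.
\end{proof}

\section{The homotopy type of the space of singular manifolds}\label{s:psi}

A \emph{formal family} over $K$ is a pair $(f,\sigma)$. Here $f\colon K\times S^m\to T$ is a continuous map with $f(x,\infty)=*$, and $\sigma$ is a germ along $Z(f)$ of a continuous map which assigns to $(x,y)$ an admissible $\infty$-jet
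\[
   \sigma(x,y)\colon(\R\times\R^m,0)\longrightarrow(E,f(x,y)).
\]
Let $\Phi_n$ be the space defined by formal families.

A family in $\Omega^mT\theta^*E_n$ gives a formal family if we replace each triple $(b,g,v)$ by the point $(b,v)$ and the jet $w\mapsto(b,v+g(w))$. A family $q$ in $\Psi_n$ gives a formal family if we take the value and the jet of $w\mapsto q_x(y+w)$ at $w=0$. We obtain maps
\[
   \Psi_n\xrightarrow{\ j\ }\Phi_n\xleftarrow{\ \iota\ }\Omega^mT\theta^*E_n .
\]
Both commute with suspension, which acts on a jet by taking its product with the jet of $\id_\R$ at the new coordinate. Put $\Phi=\colim\Phi_n$. The next two statements show that the two maps on the right of (\ref{eq:chain}) are weak equivalences.

\begin{lemma}\label{l:iota}
The map $\iota\colon\Omega^mT\theta^*E_n\to\Phi_n$ is a weak equivalence.
\end{lemma}

\begin{theorem}\label{th:jet}
The map $j\colon\Psi_n\to\Phi_n$ is a weak equivalence.
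\end{theorem}

\subsection{Proof of Lemma~\ref{l:iota}}

Let $(b(w),v(w))$ be a smooth germ at $0$ of a map into $E$. The plane $b(w)$ is the graph of a linear map $A(w)\colon b(0)\to b(0)^\perp$, and the germ corresponds uniquely to the pair $(A,P_{b(0)}\circ v)$. Multiplying $A$ by a number in $[0,1]$ affects neither the value at $0$ nor admissibility. This deforms $\Phi_n$ onto the subspace $\Phi'_n$ in which all jets have constant $b$. As $\J$ is open, a family in $\Phi_n'$ is a map $f=(b,v)$ together with a germ along $Z(f)$ of a lift of $b$ to $S_n$.

Take a relative family for $\Omega^mT\theta^*E_n\to\Phi'_n$. Choose $c>0$ so small that the lift to $S_n$ is defined on the compact set $\{|v|\le c\}$ and agrees there with the one given over $\partial D^k$. Let $\chi\colon[0,\infty)\to[0,1]$ be continuous, equal to $1$ near $0$, and equal to $0$ on $[c,\infty)$. In both Thom spaces apply the homotopy
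\[
   v\longmapsto\frac{v}{1-u+u\chi(|v|)},\qquad 0\le u\le1,
\]
where division by zero gives the base point. It changes nothing near the zero set. At the end everything outside $\{|v|<c\}$ has gone to the base point, so the family lifts to $T\theta^*E_n$ over all of $D^k$. \qed

\subsection{From jets to local equations}

We first represent jets by actual maps. Let $B$ be an open ball about $0$ in $\R\times\R^m$, and let $F(x,y,w)$ be a family of maps $S^m\times B\to T$. If all maps $F(x,y,\cdot)$ are admissible at $0$, then their values and jets at $0$ constitute a formal family, which we denote by $[F]$.

\begin{lemma}\label{l:real}
Every relative family for $j$ is homotopic to one of the form $([F],q)$, where all maps $F(x,y,\cdot)\colon B\to T$ are admissible and
\begin{equation}\label{eq:bdry}
    F(x,y,w)=q_x(y+w)\qquad\text{for }x\in\partial D^k .
\end{equation}
\end{lemma}

\begin{proof}
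Let the relative family consist of $(f,\sigma)$ and $q$. After a radial homotopy, $q$ is defined and $jq=(f,\sigma)$ over a closed collar $Y$ of $\partial D^k$. Choose a compact neighborhood $C\subset D^k\times\R^m$ of $Z(f)$ so small that $\sigma$ is defined on $C$ and $\Pi$ is smooth near $f(C)$. We also require that the part of $C$ over $Y$ lie in the open set where $q$ has continuous derivatives, and that $\sigma$ be the jet of $q$ there.

Choose continuous functions $\lambda(x)$ and $\mu(x,y)$ with values in $[0,1]$. The first is $1$ on $\partial D^k$ and is supported in the interior of $Y$. The second is $1$ on an open neighborhood $C'$ of $Z(f)$ and is supported in $C$. Regard $\sigma$ as a jet with values in the Euclidean space containing $T$. For any $r$, the Weierstrass theorem provides a polynomial map $h(x,y,w)$ whose $r$-jet in $w$ at $0$ is as close to that of $\sigma$ as we wish, uniformly on $C$. Put
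\[
  F(x,y,w)=\Pi\Bigl(\lambda\,q_x(y+w)+(1-\lambda)\bigl(\mu\,h(x,y,w)+(1-\mu)f(x,y)\bigr)\Bigr).
\]
Write $h_0$ and $\hat h$ for the value and the $\infty$-jet of $h$ at $w=0$. For $0\le u\le1$ put
\[
  f_u=\Pi\bigl(f+u(1-\lambda)\mu\,(h_0-f)\bigr),\qquad
  \sigma_u=\Pi\circ\bigl(\sigma+u(1-\lambda)(\hat h-\sigma)\bigr),
\]
the latter on $C'$. If the approximation is close enough, then $Z(f_u)\subset C'$. The compact set $\sigma(C)$ lies in the open set of admissible jets. Hence, if also $r$ is large enough, all jets $\sigma_u(x,y)$ are admissible. So $(f_u,\sigma_u)$ is a homotopy from $(f,\sigma)$ to $[F]$, constant over $\partial D^k$.

For a small ball $B$ the zeros of $F$ lie in $C'\times B$, where $F$ is smooth in $(y,w)$ with continuous derivatives. Thus $F$ is a family, and it satisfies (\ref{eq:bdry}). By ($*$) and compactness, all maps $F(x,y,\cdot)$ are admissible once $B$ is small enough.
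\end{proof}

\subsection{Proof of Theorem~\ref{th:jet}}

Let $([F],q)$ be as in Lemma~\ref{l:real}. By periodicity, the values $\psi_s(t,y)$ with $|t|\le1$ and $0\le s\le s_0$ form a compact set. Choose $\delta>0$ so that $\delta$ times this set lies in $B$. Let $s_1<s_0$ be a number to be chosen, and put $\varepsilon=\delta\alpha(s_1)$. For $0\le s\le s_1$ and $z=(t,y)$ define
\begin{equation}\label{eq:theta}
  \Theta_s(z)=\frac{\varepsilon}{\alpha(s)}\,\varphi_s(z/\varepsilon)
            =y+\frac{\varepsilon}{\alpha(s)}\,\psi_s(z/\varepsilon).
\end{equation}
These are local diffeomorphisms, and $\Theta_0=\id$. For bounded $t$ the difference $\Theta_s(z)-y$ is bounded. Hence the admissible maps $q_x\circ\Theta_s$ tend to $*$ as $y\to\infty$, and they form a family in $\Psi_n$.

Since $\varepsilon/\alpha(s)\le\delta$, the difference $\Theta_s(z)-y$ lies in a compact subset of $B$ when $|t|\le\varepsilon$. Therefore, for $0\le u\le1$ and $w$ in a small ball, we have a family
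\[
  H_{s,u}(x,y,w)=F\bigl(x,\ y+uw',\ \Theta_s(y+w)-y-uw'\bigr),
\]
with the value $*$ at $y=\infty$. It satisfies $H_{0,0}=F$, and by (\ref{eq:bdry})
\begin{equation}\label{eq:Hbdry}
   H_{s,u}(x,y,w)=(q_x\circ\Theta_s)(y+w)\qquad\text{for }x\in\partial D^k .
\end{equation}
Let $(s,u)$ run along the segments from $(0,0)$ to $(s_1,0)$ and from $(s_1,0)$ to $(s_1,1)$. We claim that all maps $H_{s,u}(x,y,\cdot)$ on this path are admissible at $0$, provided that $s_1$ is close to $s_0$.

On the first segment such a map is $F(x,y,\cdot)$ precomposed with a local diffeomorphism, so it is admissible. On the second segment substitute $w=\varepsilon\xi$ and put $\eta=y/\varepsilon$. By (\ref{eq:theta}) the map becomes
\[
  \xi\longmapsto F\bigl(x,\ y+u\varepsilon\xi',\ \delta\psi_{s_1}(\eta+\xi)+(1-u)\varepsilon\xi'\bigr).
\]
Now treat $\eta$ as an independent parameter and allow $s_1=s_0$. For small $\xi$ this expression is a family over the compact space of all
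\[
  (s_1,u,x,y,\eta)\in[0,s_0]\times[0,1]\times D^k\times S^m\times(\R/2\pi\Z)^m .
\]
At $s_1=s_0$ we have $\varepsilon=0$, and the expression is $F(x,y,\delta\varphi_{s_0}(\eta+\xi))$. This is admissible, since $\varphi_{s_0}$ is a local diffeomorphism. The claim follows from ($*$) and compactness.

Fix such an $s_1$. By the claim and (\ref{eq:Hbdry}), the pairs $([H_{s,u}],\,q\circ\Theta_s)$ form a homotopy of relative families. At its end we have $H_{s_1,1}(x,y,w)=Q_x(y+w)$, where
\[
   Q_x(z)=F\bigl(x,\ y,\ \delta\psi_{s_1}(z/\varepsilon)\bigr),\qquad z=(t,y),\quad |t|<\varepsilon .
\]
The family $Q$ is defined over all of $D^k$ and equals $q\circ\Theta_{s_1}$ over $\partial D^k$. It is admissible for $t=0$, and so by ($*$) for $|t|<\gamma$, with some $\gamma\in(0,\varepsilon)$.

Finally, choose a diffeomorphism $\tau\colon\R\to(-\gamma,\gamma)$ which is the identity near $0$. Over $\partial D^k$, precompose $q\circ\Theta_{s_1}$ with the linear homotopy from $\id$ to $\tau\times\id$. This is a homotopy through embeddings, and it does not change the jets along $t=0$. The resulting lift extends over $D^k$ as $Q\circ(\tau\times\id)$. \qed

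\section{The homotopy type of the singular cobordism category}\label{s:cat}

Let $\W_l$ be the space of elements $q\in\Psi$ together with walls $(a_0,o_0),\dots,(a_l,o_l)$ of $q$ such that $a_0<\dots<a_l$. In a family, the walls vary continuously in $\R\times\OO$. Forgetting walls makes $\W_\bullet$ a semi-simplicial space, whose realization $\|\W_\bullet\|$ maps to $\Psi$. To finish the proof of Theorem~\ref{th:main}, it remains to establish the following two statements.

\begin{lemma}\label{l:nerve}
There is a weak equivalence $\|\W_\bullet\|\to B\mathcal C_{\J}$.
\end{lemma}

\begin{theorem}\label{th:forget}
The map $\|\W_\bullet\|\to\Psi$ is a weak equivalence.
\end{theorem}

\subsection{Proof of Lemma~\ref{l:nerve}}

We use the stretching argument of \cite[\S4]{RW}. The identities of $\mathcal C_{\J}$ are freely adjoined, so $B\mathcal C_{\J}=\|\N_\bullet\|$, where $\N_l$ is the space of chains of $l$ non-identity morphisms. We identify $\N_l$ with the subspace of $\W_l$ in which $q$ is independent of $t$ for $t\le a_0$ and for $t\ge a_l$.

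For $u\in[0,\infty]$, let $\kappa_u\colon\R\to\R$ move each point a distance $u$ towards $[a_0,a_l]$, stopping when it reaches this interval. Replace $q(t,y)$ by $q(\kappa_u(t),y)$. Since $q$ is independent of $t$ near $a_0$ and $a_l$, the germ of the new map at $(t,y)$ is a translate of the germ of $q$ at $(\kappa_u(t),y)$. Thus the new maps are admissible, have the same marked walls, and form a family when $u$ is included among the parameters. This is a deformation retraction of $\W_l$ onto $\N_l$. The retractions at $u=\infty$ commute with the face maps, so they induce a weak equivalence of realizations. \qed

\subsection{Creating walls}

The first lemma is Thom's classical argument \cite{Thom}.

\begin{lemma}\label{l:thom}
After suspension, any transverse map $f\colon S^m\to T$ is joined to some $p(o)$ by a homotopy through transverse maps which is smooth near its zero set in $[0,1]\times S^m$.
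\end{lemma}

\begin{proof}
By (O2), choose $o$ so that $p(o)$ and $f$ have the same zero set $M$. Let $V\subset\R^m$ be a small closed tubular neighborhood of $M$. Write its points as $y+\nu$, with $y\in M$ and $\nu$ normal to $M$, and write $f=(b,v)$ on $V$. The maps
\[
  y+\nu\longmapsto\bigl(b(y+s\nu),\ v(y+s\nu)/s\bigr),\qquad 0<s\le1,
\]
extend smoothly to $s=0$, where they become a bundle map from the normal bundle of $M$ to $E$. The same applies to $p(o)$. For large $L$, two such bundle maps are smoothly homotopic through bundle maps. Hence $f|V$ and $p(o)|V$ are smoothly homotopic through transverse maps with zero set $M$. Since $T\setminus G$ is contractible, this homotopy extends to a based homotopy from $f$ to $p(o)$ with no further zeros.
\end{proof}

\begin{lemma}\label{l:walls}
Let $q$ be a family in $\Psi$ over a compact polyhedron $K$ of dimension $e$, and let $R\in\R$. After a homotopy of $q$ which is constant on $\{t\le R\}$, there are an open cover $U_0,\dots,U_e$ of $K$ and locally constant maps $o_i\colon U_i\to\OO$ such that $(R+1+i,\,o_i(x))$ is a wall of $q_x$ for all $x\in U_i$.
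\end{lemma}

\begin{proof}
Fix $x_0\in K$ and a level $a$. In three steps we deform $q$ over a neighborhood of $x_0$, inside the slab $|t-a|<1/3$, so that all $q_x$ acquire one and the same wall at level $a$. A \emph{bump function} is a smooth function $\beta\colon\R\to[0,1]$ which is supported in $(a-1/3,a+1/3)$ and equals $1$ near $a$. In each step $u$ runs from $0$ to $1$.

First replace $q=(b,v)$ by $(b,\,v+u\beta_1(t)P_bc)$, where $\beta_1$ is a bump function and $c\in\R^L$. For small $c$ this is a homotopy in $\Psi$, by ($*$) and compactness. The map $c\mapsto P_bc$ is onto $b$. So, by Sard's theorem, we can choose $c$ so that the resulting slice $f=q_{x_0}(a,\cdot)$ is transverse.

Next, the maps $\Pi\bigl((1-u)q_x(t,\cdot)+uf\bigr)$ equal $f$ at $(x,t)=(x_0,a)$. By ($*$) they are transverse for all $u$ and all $(x,t)$ near $(x_0,a)$. Replace $u$ by $u\beta_2(t)$, where $\beta_2$ is a bump function with small support. A map is admissible at every point of a transverse slice, so over a neighborhood of $x_0$ we obtain a homotopy in $\Psi$. At its end $q_x(t,\cdot)=f$ for $t$ in a fixed open interval about $a$.

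Finally, let $f_s$ be the homotopy of Lemma~\ref{l:thom}, with $f_0=f$ and $f_1=p(o)$. Let $\beta_3$ be a bump function supported in that interval, and replace the slices there by $f_{u\beta_3(t)}$. This creates the wall $(a,o)$.

Do this for all $x_0$ and for the levels $R+1+i$, $0\le i\le e$. Take the barycentric subdivision of a triangulation of $K$ so fine that, for each of these levels, every closed star lies in one of the neighborhoods obtained. Give a vertex the color $i$ if it is the barycenter of an $i$-simplex. For each vertex, of color $i$ and with barycentric coordinate $\lambda$, run the deformation at level $R+1+i$ over its star, up to the time $\min\{1,(e+2)\lambda(x)\}$, the full time being $1$.

These deformations do not interfere: vertices of one color have disjoint open stars, and different colors use disjoint slabs. Let $U_i$ be the union of the disjoint sets $\{\lambda>1/(e+2)\}$ over the vertices of color $i$. Every point has a barycentric coordinate that is at least $1/(e+1)$, so the sets $U_i$ cover $K$.
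\end{proof}

\subsection{Proof of Theorem~\ref{th:forget}}

For a family $q$ in $\Psi$ over $K$, let
\[
  X_l(q)\subset K\times(\R\times\OO)^{l+1}
\]
consist of the points $x$ together with $l+1$ walls of $q_x$ at increasing levels. This is the pullback of $\W_l$ along $q$. A point of the realization $X(q)$ is a point $x\in K$ with a formal convex combination of walls of $q_x$ at distinct levels. Define $X^R(q)$ in the same way, using only levels less than $R$.

Consider a map of $D^k$ to the realization of $\Psi$, with a lift to $\|\W_\bullet\|$ over $\partial D^k$. Both images meet only finitely many cells. So this pair of maps factors through $X^R(q)\to K$ for some $R$, where $K$ is a finite subcomplex of $\Psi$ and $q$ is its tautological family. The homotopy of Lemma~\ref{l:walls} does not change $X^R(q)$, and hence it induces a homotopy of our pair of maps. We may therefore assume that $q$ has the walls provided by that lemma.

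A partition of unity $\{\rho_i\}$ subordinate to $\{U_i\}$ defines a section
\[
   \Sigma(x)=\sum_i\rho_i(x)\cdot\bigl(R+1+i,\ o_i(x)\bigr)
\]
of $X(q)\to K$. All its walls lie above $R$. Thus, for a point $\omega\in X^R(q)$ over $x$, the combinations $(1-u)\,\omega+u\,\Sigma(x)$ lie in $X(q)$. They form a homotopy over $K$, which carries the lift given over $\partial D^k$ to the lift defined by $\Sigma$. The latter extends over $D^k$. \qed

\medskip
All four maps in (\ref{eq:chain}) are now known to be weak equivalences, and Theorem~\ref{th:main} is proved.

\begin{remark}
The same proof gives the oriented version $B\mathcal C^+_{\J}\simeq\Omega^{\infty-1}\mathbf B^+_{\J}$. Take for $G$ the oriented Grassmannian, and adjoin the unit $n$-vector of $b$ to the pair $(P_b,v)$ in the embedding of $T$. In (O2) and Lemma~\ref{l:thom}, consider zero sets together with their coorientations.
\end{remark}

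\end{document}
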